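\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Lg}{\mathscr{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Bo}{\mathcal{B}_{\mathrm o}^+}
\newcommand{\Co}{C_{\mathrm o}^+}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\Ind}{\mathbf{1}}

\title{One-sided regularity of principal eigenvalues of elliptic operators in $\Rd$\\ and rates of recurrence of the ground state diffusion}
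\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda^*(f)$ be the principal eigenvalue on $\Rd$ of an elliptic operator $a^{ij}\partial_{ij}+b^i\partial_i+f$ with measurable drift and potential. Arapostathis, Biswas and Saha characterized recurrence and exponential ergodicity of the ground state diffusion by strict monotonicity of $\lambda^*$. We show that the rates of recurrence between these two extremes are determined by the behavior of $\beta\mapsto\lambda^*(f+\beta h)$ as $\beta\searrow0$, for a single nonnegative function $h$. For every $p>0$ we give a necessary and sufficient condition for hitting times to have a finite moment of order $p$. When all moments are finite, we identify their growth with that of the one-sided Taylor coefficients of the eigenvalue, with the sharp constant. This yields an exact formula for the critical constant in stretched exponential moments. It also shows that $\lambda^*$ is strictly monotone at $f$ precisely when the right branch of this curve has positive slope at $0$ and continues analytically across $0$. Neither symmetry nor any asymptotic form of the coefficients is assumed.
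\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the generalized principal eigenvalue $\lambda^*(f)$, in the sense of Berestycki and Rossi \cite{BR}, of the operator
\[
\Lg^f\varphi=\Lg\varphi+f\varphi=a^{ij}\partial_{ij}\varphi+b^i\partial_i\varphi+f\varphi\qquad\text{on }\Rd .
\]
The matrix $a=\frac12\sigma\sigma^{\mathsf T}$ is locally Lipschitz and nondegenerate, while $b$ and $f$ are locally bounded and measurable. A positive solution $\Psi^*$ of $\Lg^f\Psi^*=\lambda^*(f)\Psi^*$ is a \emph{ground state}. It defines the \emph{ground state process}
\begin{equation}\label{E-Y}
dY_t=\bigl(b+2a\nabla\log\Psi^*\bigr)(Y_t)\,dt+\sigma(Y_t)\,dW_t .
\end{equation}

The main theorem of Arapostathis, Biswas and Saha \cite[Theorem~2.1]{ABS} detects two properties of $Y$ from the eigenvalue. The process is recurrent exactly when $\lambda^*$ goes up under every nontrivial nonnegative perturbation vanishing at infinity. It is exponentially ergodic exactly when $\lambda^*$ goes down upon subtracting such a perturbation. This approach has since been extended to cooperative systems \cite{ABP}, and it is used in risk-sensitive control; see the survey \cite{BB}.

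Monotonicity makes no distinction among the processes that lie between these two cases. They may be null recurrent, or have hitting times with polynomial or stretched exponential tails. Such tails govern subgeometric convergence to equilibrium, and they are usually estimated with Lyapunov functions \cite{FR,DFG,BM}. We ask how much of this information is contained in the convex function
\begin{equation}\label{E-Lam}
\Lambda(\beta):=\lambda^*(f+\beta h)-\lambda^*(f),\qquad\beta\ge0,
\end{equation}
where $h\ge0$ is fixed and vanishes at infinity.

The first derivative is well understood. Building on Takeda and Tsuchida \cite{TT}, Tanida \cite{Tanida} proved that, for a critical operator, the eigenvalue is differentiable in the coupling constant if and only if the operator is null critical. He works with $C^{1,\alpha}$ coefficients and a class of Green-tight perturbations. Differentiability above the critical coupling is treated in \cite{Ichihara,ABS}, and \cite{Pinsky,Pinchover} are accounts of criticality theory. Expansions of higher order are classical for short range perturbations of the Laplacian \cite{Simon,KS}, where the resolvent is explicit.

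The closest results beyond first order come from discrete models. For homogeneous pinning \cite{Giacomin} and for countable Markov shifts and induced systems \cite{Sarig,BTT}, the leading singularity of the pressure is linked to regularly varying tails. For lattice spin systems, the absence of an analytic continuation at a first order transition goes back to Isakov \cite{Isakov}; see also \cite{FP}. Gevrey growth of the derivatives of a partition function is deduced from a tail estimate in \cite{ZZZ}, in a setting where these derivatives are given by moments.

Our main result, Theorem~\ref{T2.1}, gives necessary and sufficient conditions at every order, under the hypotheses of \cite{ABS} and with no regularity assumption on the tails. Let $\tau$ be the hitting time of a ball. For $p<1$ and compactly supported $h$, the moment $\E[\tau^p]$ is finite if and only if $\Lambda^{-p}$ is integrable at $0$. If $\Lambda'(0+)>0$, then $\E[\tau^k]$ is finite if and only if $\Lambda$ is of class $C^k$ up to $0$, and an integral test decides the fractional moments. If all moments are finite but $Y$ is not exponentially ergodic, then
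\begin{equation}\label{E-intro}
\max_{2\le k\le n}\Bigl(\frac{|\Lambda^{(k)}(0+)|}{k!}\Bigr)^{\frac1{k-1}}\;\sim\;\Lambda'(0+)\,\max_{2\le k\le n}\Bigl(\frac{\E[\tau^k]}{k!}\Bigr)^{\frac1{k-1}}\qquad\text{as }n\to\infty .
\end{equation}
Exponential ergodicity is the case in which both sides stay bounded. Hence strict monotonicity, a property of negative perturbations, can be decided from positive ones. Part~(a) of Theorem~\ref{T2.1} is a version of the known first order criterion. To our knowledge parts (b)--(e), and the criteria (iii) and (iv) in part~(f), are new even for smooth coefficients.

We use the cycles of Has'minski\u{\i} \cite{Has} to obtain an implicit equation for $\Lambda$, in the spirit of inducing in thermodynamic formalism \cite{Sarig,BTT}. The main difficulty is to bound moments by derivatives, because the derivatives are combinations of moments with varying signs. We remove the cancellations by a formal change of the parameter $\beta$, built by Cauchy's method of majorants, after which the potential has nonnegative Taylor coefficients outside a ball. Harnack's inequality then applies to truncated generating functions, uniformly in the order of truncation.

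Section~\ref{S2} states the main theorem and treats moments of finite order. Section~\ref{S3} proves \eqref{E-intro} and its consequences. Section~\ref{S4} applies the results to transient ground state processes.

\subsection{Assumptions on the model}

Our standing assumptions are those of \cite{ABS}.
\begin{itemize}
\item[(A1)] $\sigma\colon\Rd\to\mathbb R^{d\times d}$ is locally Lipschitz, and $b\colon\Rd\to\Rd$ is Borel and locally bounded.
\item[(A2)] $\langle b(x),x\rangle^++\|\sigma(x)\|^2\le C(1+|x|^2)$ on $\Rd$.
\item[(A3)] $a(x)$ is positive definite for every $x$.
\item[(H1)] $f$ is Borel, locally bounded and bounded below, and $\lambda^*(f)<\infty$.
\end{itemize}

\subsection{Notation}

We write $B_r=\{|x|<r\}$. The class $\Bo$ consists of the bounded nonnegative Borel functions that vanish at infinity and are not a.e.\ zero, and $\Co$ is the subclass of continuous ones. Throughout, $h\in\Bo$ and $\bar h:=\sup h$. Solutions of elliptic equations are strong solutions in $W^{2,d}_{\mathrm{loc}}$.

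The symbols $\Prob_x$, $\E_x$ and the shifts $\theta_t$ refer to the process $Y$. The exit time from a set $O$ is $\tau(O)$. The hitting time of $\bar B_r$ is $\tau_r$, with $\tau_r=\infty$ if this ball is not reached before explosion. The letters $c,C$ denote positive constants that may change from line to line. We write $u\asymp v$ if $cv\le u\le Cv$, and $u\sim v$ if $u/v\to1$.

For nonnegative sequences we write $x_n\preceq y_n$ if
\[
\sup_n\,\bigl(x_n-(1+\delta)y_n\bigr)<\infty\qquad\text{for every }\delta>0,
\]
and $x_n\simeq y_n$ if also $y_n\preceq x_n$. These relations are transitive. For nondecreasing sequences, $x_n\simeq y_n$ means that either both are bounded, or both tend to infinity and $x_n\sim y_n$.

\section{General results}\label{S2}

\subsection{Dirichlet eigenvalues and the ground state process}

Fix a ground state $\Psi^*$, and let $Y$ solve \eqref{E-Y} up to explosion. Its generator is
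\[
\cL g=(\Psi^*)^{-1}\bigl(\Lg^f-\lambda^*(f)\bigr)(\Psi^*g).
\]
As in \cite{ABS}, we call $Y$ \emph{exponentially ergodic} if there are $r,\delta>0$ with $\E_x[e^{\delta\tau_r}]<\infty$ for all $x$. We call $\lambda^*$ \emph{strictly monotone at $f$} if $\lambda^*(f-g)<\lambda^*(f)$ for some $g\in\Co$. When $Y$ is positive recurrent, $\mu^*$ denotes its invariant probability measure.

We quote the following from \cite[Lemmas~2.1 and 2.2, Theorems~2.1 and 2.2, Corollary~2.4]{ABS}.

\begin{lemma}\label{L2.1}
The following hold.
\begin{enumerate}[(a)]
\item The principal Dirichlet eigenvalue of $\Lg^f$ on $B_j$ is convex, strictly increasing and $1$-Lipschitz as a function of $f\in L^\infty(B_j)$. It increases to $\lambda^*(f)$ as $j\to\infty$. The eigenfunctions, normalized at $0$, converge locally uniformly along a subsequence to a ground state.
\item $Y$ is recurrent if and only if $\lambda^*(f+g)>\lambda^*(f)$ for all $g\in\Co$. For this it suffices that $\Lambda>0$ on $(0,\infty)$ for one compactly supported $h\in\Bo$.
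\item $Y$ is exponentially ergodic if and only if $\lambda^*$ is strictly monotone at $f$, and then $\lambda^*(f-g)<\lambda^*(f)$ for all $g\in\Co$.
\end{enumerate}
\end{lemma}

By (a), $\Lambda$ is convex, $0\le\Lambda(\beta)\le\bar h\beta$, and $\Lambda(\beta)$ is the increasing limit of the Dirichlet eigenvalues of $\cL+\beta h$. We also need some standard local facts.

\begin{lemma}\label{L2.2}
Let $O$ be a ball or a bounded annulus, and $K$ a compact subset of a component of $O$.
\begin{enumerate}[(i)]
\item For bounded Borel $g$, the function $w(x)=\E_x\int_0^{\tau(O)}g(Y_t)\,dt$ solves $\cL w=-g$ in $O$. Also, $\sup_x\E_x[e^{\delta\tau(O)}]<\infty$ for some $\delta>0$.
\item If $w\ge0$ and $|\cL w|\le c_0w$ in $O$, then $\max_Kw\le C\min_Kw$, where $C$ depends only on $\cL$, $O$, $K$ and $c_0$.
\item There are $\delta,C>0$ such that, for all Borel $v$ with $|v|\le\delta$, all Borel $U\ge0$, and all $x,y\in K$,
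\[
\E_x\Bigl[e^{\int_0^{\tau(O)}v(Y_t)dt}\,U(Y_{\tau(O)})\Bigr]\le C\,\E_y\Bigl[e^{\int_0^{\tau(O)}v(Y_t)dt}\,U(Y_{\tau(O)})\Bigr].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion in (i) follows from the solvability of the Dirichlet problem \cite[Theorem~9.15]{GT} and the It\^o--Krylov formula \cite[p.~122]{Krylov}. The second follows from the case $g=1$ and the Markov property. Part (ii) is Harnack's inequality \cite[Corollary~8.21]{GT}, which applies since $a$ is locally Lipschitz. If $U$ is continuous and $\delta$ is small, the expectation in (iii) is the solution of $\cL w+vw=0$ with boundary values $U$, so (ii) applies. The resulting inequality between measures on $\partial O$ extends to Borel $U$.
\end{proof}

\subsection{Summary of results}

\begin{definition}
For $p>0$, we say that $Y$ is \emph{recurrent of order $p$} if $\E_x[\tau_r^p]<\infty$ for all $x\in\Rd$ and $r>0$. A \emph{reference pair} $(r_\circ,\nu)$ consists of a radius $r_\circ>0$ and a compactly supported probability measure $\nu$ that charges every component of $\Rd\setminus\bar B_{r_\circ}$.
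\end{definition}

Recurrence of order $1$ is positive recurrence. For $d\ge2$, the measure $\nu$ may be the point mass at any $x$ with $|x|>r_\circ$. For $d=1$ both half-lines have to be charged.

\begin{theorem}\label{T2.1}
Let $h\in\Bo$, let $\Lambda$ be as in \eqref{E-Lam}, and put $m:=\Lambda'(0+)$.
\begin{enumerate}[(a)]
\item $Y$ is positive recurrent if and only if $m>0$. In that case $m=\mu^*(h)$, and $\Lambda\in C^\infty((0,\beta_0])$ for some $\beta_0>0$.
\item Let $h$ have compact support and let $0<p<1$. Then $Y$ is recurrent of order $p$ if and only if $\int_0^1\Lambda(\beta)^{-p}\,d\beta<\infty$.
\item Let $m>0$ and let $k\ge2$ be an integer. Then $Y$ is recurrent of order $k$ if and only if $\Lambda^{(k)}$ is bounded on $(0,\beta_0]$, and this holds if and only if $\Lambda\in C^k([0,\beta_0])$.
\item Let $m>0$ and $k-1<p<k$, with $k\ge2$ an integer. Then $Y$ is recurrent of order $p$ if and only if
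\[
\int_0^{\beta_0}\beta^{k-p-1}\,|\Lambda^{(k)}(\beta)|\,d\beta<\infty .
\]
\item Let $m>0$ and $\Lambda\in C^\infty([0,\beta_0])$. Then, for every reference pair $(r_\circ,\nu)$,
\[
\max_{2\le k\le n}\Bigl(\frac{|\Lambda^{(k)}(0+)|}{k!}\Bigr)^{\frac1{k-1}}\;\simeq\;m\,\max_{2\le k\le n}\Bigl(\frac{\E_\nu[\tau_{r_\circ}^k]}{k!}\Bigr)^{\frac1{k-1}}.
\]
\item The following are equivalent.
\begin{enumerate}[(i)]
\item $\lambda^*$ is strictly monotone at $f$.
\item $Y$ is exponentially ergodic.
\item $m>0$, $\Lambda\in C^\infty([0,\beta_0])$, and the Taylor series of $\Lambda$ at $0+$ has a positive radius of convergence.
\item $m>0$, and for small $\beta\ge0$ the function $\Lambda$ agrees with a function analytic near $0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (a) and (b) follow from Lemmas~\ref{L2.5} and \ref{L2.6}, and parts (c) and (d) from Lemma~\ref{L2.8}. Part (e) is the combination of Lemmas~\ref{L3.4} and \ref{L3.5}. Part (f) is Lemma~\ref{L3.6}.
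\end{proof}

The side conditions in the theorem are needed.

\begin{example}
Let $d=1$, $\Lg=\partial^2$ and $f=0$. Then $Y$ is a Brownian motion, which is recurrent of order $p$ only for $p<\frac12$.

If $h=(1+|x|)^{-1/2}$, the Dirichlet eigenvalue on $(-R,R)$ gives $\Lambda(\beta)\ge\beta(1+R)^{-1/2}-\pi^2/(4R^2)$ for all $R$. Hence $\Lambda(\beta)\ge c\beta^{4/3}$ near $0$, and (b) fails without compact support.

If $h=\Ind_{[-1,1]}$, then $\Lambda=\kappa^2$, where $\kappa=\sqrt{\beta-\kappa^2}\,\tan\sqrt{\beta-\kappa^2}$. By the implicit function theorem, $\Lambda$ continues analytically across $0$. So the condition $m>0$ cannot be omitted from (c), (d) or (f).
\end{example}

\subsection{Proof of Theorem~\ref{T2.1}(a)--(d) and other results}

We first show that the ball and the starting point play no role.

\begin{lemma}\label{L2.3}
Let $Y$ be recurrent, $(r_\circ,\nu)$ a reference pair, $r>0$, and $K$ a compact set.
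\begin{enumerate}[(i)]
\item $\lambda+\sup_{x\in K}\E_x[1-e^{-\lambda\tau_r}]\le C\,\E_\nu[1-e^{-\lambda\tau_{r_\circ}}]$ for all $\lambda\in(0,1]$.
\item If $p>0$ and $\E_\nu[\tau_{r_\circ}^p]<\infty$, then $\sup_{x\in K}\E_x[\tau_r^p]<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $R>\max(r,r_\circ)$ with $K\cup\operatorname{supp}\nu\subset B_R$. All suprema over $x$ in this proof are over $\bar B_R$. Put
\[
\vartheta_1:=\tau(B_{R+1}\setminus\bar B_r),\qquad F:=\{|Y_{\vartheta_1}|=R+1\},\qquad\xi:=\vartheta_1+\tau_R\circ\theta_{\vartheta_1}.
\]
Then $Y_\xi\in\bar B_R$, and
\begin{equation}\label{E-dec}
\tau_r=\xi+\Ind_F\,\tau_r\circ\theta_\xi,\qquad\sup_x\Prob_x(F)\le1-\kappa_0,
\end{equation}
where $\kappa_0>0$ by the strong maximum principle.

Let $\vartheta_2:=\tau(B_{R+2}\setminus\bar B_{r_\circ})$. Since $\tau_R\le\tau_{r_\circ}=\vartheta_2+\tau_{r_\circ}\circ\theta_{\vartheta_2}$, we have $\xi\le\vartheta+\chi$, where $\vartheta:=\vartheta_1+\vartheta_2\circ\theta_{\vartheta_1}$ and $\chi:=\Ind_F\,\tau_{r_\circ}\circ\theta_\vartheta$. The measure $\nu$ charges a compact subset of each component of $B_{R+2}\setminus\bar B_{r_\circ}$. Therefore Lemma~\ref{L2.2} provides $\delta_0,C>0$ such that
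\begin{equation}\label{E-chi}
\sup_x\E_x[e^{\delta_0\vartheta}]<\infty,\qquad
\sup_x\E_x[g(\chi)]\le\sup_{|y|=R+1}\E_y[g(\tau_{r_\circ}\circ\theta_{\vartheta_2})]\le C\,\E_\nu[g(\tau_{r_\circ})]
\end{equation}
for every nondecreasing $g$ with $g(0)=0$.

If $g$ is also bounded and subadditive, \eqref{E-dec} and the strong Markov property give
\[
\kappa_0\sup_x\E_x[g(\tau_r)]\le\sup_x\E_x[g(\vartheta)]+C\,\E_\nu[g(\tau_{r_\circ})].
\]
For (i), take $g(t)=1-e^{-\lambda t}$ and use $\lambda(1-e^{-t})\le g(t)\le\lambda t$. For (ii) with $p\le1$, take $g(t)=(t\wedge j)^p$ and let $j\to\infty$. For $p>1$, Minkowski's inequality in \eqref{E-dec} gives
\[
\bigl(1-(1-\kappa_0)^{1/p}\bigr)\sup_x\|\tau_r\wedge j\|_{L^p(\Prob_x)}\le\sup_x\|\xi\|_{L^p(\Prob_x)},
\]
and the right side is finite by \eqref{E-chi}.
\end{proof}

We now introduce the cycles. Suppose that $Y$ is recurrent, and fix $r$ such that $h$ is not a.e.\ zero on $B_r$. Let $S:=\bar B_r$, $\varepsilon:=\sup_{|x|\ge r}h(x)$, and
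\[
\eta:=\tau(B_{r+1}),\qquad\zeta:=\tau_r\circ\theta_\eta,\qquad T:=\eta+\zeta,\qquad A:=\int_0^Th(Y_t)\,dt .
\]
Thus
\begin{equation}\label{E-A}
0\le A\le\bar h\eta+\varepsilon\zeta .
\end{equation}
On the bounded Borel functions on $S$, with the supremum norm, define
\[
\sQ(\beta,\lambda)g(x):=\E_x\bigl[e^{\beta A-\lambda T}g(Y_T)\bigr],\qquad\sP:=\sQ(0,0),\qquad\sD(\beta):=\sQ(\beta,\Lambda(\beta))-\sP .
\]
By \eqref{E-A}, $\sQ(\beta,\lambda)$ is bounded if $\beta\ge0$ is small and $\lambda\ge\varepsilon\beta$.

Lemma~\ref{L2.2}(iii) gives $\sP(x,\cdot)\ge c\,\sP(0,\cdot)$ for $x\in S$. By Doeblin's theorem, $\sP$ has a unique invariant probability measure $\pi$, and $\sP^j$ converges geometrically fast in norm to $\Pi\colon g\mapsto\pi(g)1$. Hence
\[
\sR:=(\sI-\sP+\Pi)^{-1}=\sI+\sum_{j\ge1}(\sP^j-\Pi)
\]
is a bounded signed kernel, and $\sR1=1$.

Let $\nu_r$ be the law of $Y_\eta$ under $\Prob_\pi$. Then $(r,\nu_r)$ is a reference pair, and $\E_\pi[g(\zeta)]=\E_{\nu_r}[g(\tau_r)]$. By Lemma~\ref{L2.3} and the strong Markov property at $\eta$, for all small $\delta>0$,
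\begin{equation}\label{E-order}
Y\text{ is recurrent of order }p\iff\E_\pi[\zeta^p]<\infty\iff\sup_{x\in S}\E_x[T^pe^{\delta\eta}]<\infty .
\end{equation}
We have $\E_\pi[A]>0$ by Lemma~\ref{L2.2}(i) and the strong maximum principle. If $Y$ is positive recurrent, Has'minski\u{\i}'s formula \cite[Theorem~2.6.9]{ABG} states that, for bounded Borel $g$,
\begin{equation}\label{E-Has}
\mu^*(g)=\frac1{\E_\pi[T]}\;\E_\pi\int_0^Tg(Y_t)\,dt .
\end{equation}

For operators $\sD$ with $\|\sR\|\|\sD\|<1$, define the analytic function
\[
G(\sD):=\pi\sD(\sI-\sR\sD)^{-1}1=\sum_{j\ge0}\pi\sD(\sR\sD)^j1 .
\]
If $\|\sR\|\|\sD\|\le\frac12$, then $G$ and its derivative satisfy
\begin{equation}\label{E-G}
|G(\sD)-\pi\sD1|\le2\|\sR\|\|\sD\|^2,\qquad|G'(\sD)[\mathsf H]-\pi\mathsf H1|\le C\|\sD\|\|\mathsf H\| .
\end{equation}

\begin{lemma}\label{L2.4}
Let $Y$ be recurrent. Then $\Lambda>0$ on $(0,\infty)$. If $\beta>0$ is small, $\Lambda(\beta)>\varepsilon\beta$ and $\|\sR\|\|\sD(\beta)\|<1$, then $G(\sD(\beta))=0$.
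\end{lemma}

\begin{proof}
Let $(\Phi_j,\lambda_j)$ be the principal Dirichlet eigenpair of $\cL+\beta h$ on $B_j$, with $\Phi_j(0)=1$. Along a subsequence, $\Phi_j$ converges to a positive solution $\Phi$ of $\cL\Phi+\beta h\Phi=\Lambda(\beta)\Phi$. If $\Lambda(\beta)=0$, then $\Phi(Y_t)$ is a positive supermartingale and converges a.s. Recurrence forces $\Phi$ to be constant, so $h=0$ a.e., a contradiction.

Suppose that $\Lambda(\beta)>\varepsilon\beta$. For large $j$ we have $\cL\Phi_j\ge0$ in $B_j\setminus S$, and so $\Phi_j\le\max_S\Phi_j$. Thus $\Phi$ is bounded. The local martingale
\[
\exp\Bigl(\int_0^{t\wedge T}\bigl(\beta h(Y_s)-\Lambda(\beta)\bigr)\,ds\Bigr)\Phi(Y_{t\wedge T})
\]
is dominated by $\|\Phi\|_\infty e^{\beta\bar h\eta}$, which is integrable for small $\beta$. Hence $(\sP+\sD)\Phi=\Phi$ on $S$, where $\sD=\sD(\beta)$. Normalize $\Phi$ so that $\pi(\Phi)=1$. Applying $\pi$ gives $\pi\sD\Phi=0$. Also $(\sI-\sP+\Pi)\Phi=1+\sD\Phi$, so that $\Phi=(\sI-\sR\sD)^{-1}1$. These two identities give $G(\sD)=0$.
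\end{proof}

The next lemma contains a quantitative form of the recurrence criterion in Lemma~\ref{L2.1}(b).

\begin{lemma}\label{L2.5}
The following hold.
\begin{enumerate}[(i)]
\item If $Y$ is recurrent and $h$ has compact support, then for every reference pair
\[
\E_\nu\bigl[1-e^{-\Lambda(\beta)\tau_{r_\circ}}\bigr]\asymp\beta\qquad\text{as }\beta\searrow0 .
\]
\item Theorem~\ref{T2.1}(b) holds.
\item For every $h\in\Bo$, we have $m=\mu^*(h)>0$ if $Y$ is positive recurrent, and $m=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose $r$ with $\varepsilon=0$, so that $A\le\bar h\eta$. Put $q(\lambda):=\E_\pi[1-e^{-\lambda T}]$, and let $\lambda=\Lambda(\beta)\le\bar h\beta$. Write
\[
e^{\beta A-\lambda T}-1=(e^{\beta A}-1)e^{-\lambda T}-(1-e^{-\lambda T}).
\]
We have $1-e^{-\lambda T}\le\lambda\eta+1-e^{-\lambda\zeta}$, and $\sup_{x\in S}\E_x[1-e^{-\lambda\zeta}]\le Cq(\lambda)$ by Lemma~\ref{L2.2}(iii). So, as $\beta\searrow0$,
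\[
\|\sD(\beta)\|\le C\bigl(\beta+q(\lambda)\bigr)\to0,\qquad\pi\sD(\beta)1=\beta\bigl(\E_\pi[A]+o(1)\bigr)-q(\lambda).
\]
Lemma~\ref{L2.4} and \eqref{E-G} show that $\pi\sD(\beta)1=o(\beta+q(\lambda))$. Therefore
\begin{equation}\label{E-q}
q(\Lambda(\beta))\sim\beta\,\E_\pi[A].
\end{equation}
Lemma~\ref{L2.3}(i), used with each of the reference pairs $(r_\circ,\nu)$ and $(r,\nu_r)$, gives $q(\lambda)\asymp\E_\nu[1-e^{-\lambda\tau_{r_\circ}}]$. This proves (i).

We turn to (ii). If $Y$ is transient, then $\Lambda$ vanishes near $0$ by Lemma~\ref{L2.1}(b), and both conditions in Theorem~\ref{T2.1}(b) fail. If $Y$ is recurrent, then $\Lambda$ is strictly increasing, and
\[
\E_\pi[T^p]=\frac p{\Gamma(1-p)}\int_0^\infty q(\lambda)\lambda^{-p-1}\,d\lambda .
\]
By \eqref{E-q}, this is finite exactly when
\[
\int_0^{\Lambda(1)}\Lambda^{-1}(\lambda)\,\lambda^{-p-1}\,d\lambda=\frac1p\int_0^1\bigl(\Lambda(\beta)^{-p}-\Lambda(1)^{-p}\bigr)\,d\beta
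\]
is finite, where $\Lambda^{-1}$ is the inverse function. Now apply \eqref{E-order}.

For (iii), suppose first that $h$ has compact support. In the transient case $m=0$, as just noted. In the recurrent case $q(\lambda)/\lambda\to\E_\pi[T]\in(0,\infty]$ as $\lambda\searrow0$, so \eqref{E-q} gives $m=\E_\pi[A]/\E_\pi[T]$. The claim follows from \eqref{E-order} and \eqref{E-Has}. For general $h$, replacing $h$ by $h\Ind_{B_j}$ lowers $\Lambda(\beta)$ by at most $\beta\sup_{|x|\ge j}h$, and we let $j\to\infty$.
\end{proof}

In the rest of this section $m>0$, and $r$ is so large that $\varepsilon<m/2$. By convexity, $\Lambda(\beta)\ge m\beta>\varepsilon\beta$.

\begin{lemma}\label{L2.6}
There is $\beta_0>0$ such that $\Lambda\in C^\infty((0,\beta_0])\cap C^1([0,\beta_0])$. Moreover, $\|\sD(\beta)\|\le C\beta$ and $G(\sD(\beta))=0$ on $[0,\beta_0]$.
\end{lemma}

\begin{proof}
Consider the open set $\{0<\beta<\beta_1,\ \varepsilon\beta<\lambda<2\bar h\beta\}$, with $\beta_1$ small. On it we have $\beta A-\lambda T\le\beta\bar h\eta-(\lambda-\varepsilon\beta)\zeta$. Hence $\sQ$ is $C^\infty$ in operator norm there, and may be differentiated under the expectation. Also,
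\begin{equation}\label{E-lip}
|e^{\beta A-\lambda T}-1|\le C\beta\,Te^{\beta\bar h\eta},
\end{equation}
so $\|\sQ-\sP\|\le C\beta$ by \eqref{E-order}. By \eqref{E-G},
\[
\partial_\lambda G\bigl(\sQ(\beta,\lambda)-\sP\bigr)=-\E_\pi\bigl[Te^{\beta A-\lambda T}\bigr]+O(\beta)\to-\E_\pi[T]\qquad\text{as }\beta\searrow0 .
\]
Since $\Lambda$ is continuous, Lemma~\ref{L2.4} and the implicit function theorem show that it is smooth for small $\beta>0$. Convexity gives $\Lambda'(\beta)\searrow m$ as $\beta\searrow0$.
\end{proof}

Let $Z=Z(\beta):=\Lambda(\beta)T-\beta A$. Then $e^{-Z}\le e^{\beta\bar h\eta}$ and $Z'=\Lambda'T-A$. Define
\[
J_k(\beta):=\E_\pi\bigl[\zeta^ke^{-Z}\bigr].
\]

\begin{lemma}\label{L2.7}
Let $k\ge2$. Suppose that $Y$ is recurrent of order $k-1$ and that $\Lambda\in C^{k-1}([0,\beta_0])$. Then, as $\beta\searrow0$,
\begin{equation}\label{E-k}
\bigl(\E_\pi[T]+o(1)\bigr)\Lambda^{(k)}(\beta)=(-1)^k\,\E_\pi\bigl[(Z')^ke^{-Z}\bigr]+O\bigl(\beta J_k(\beta)\bigr)+\mathcal E(\beta),
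\end{equation}
where $\mathcal E$ is bounded, and $\mathcal E(0+)$ exists if $Y$ is recurrent of order $k$. In addition, for small $\beta$,
\begin{equation}\label{E-two}
c\,\E_\pi\bigl[\zeta^ke^{-C\beta\zeta}\bigr]-C\le(-1)^k\Lambda^{(k)}(\beta)\le C\,\E_\pi\bigl[\zeta^ke^{-c\beta\zeta}\bigr]+C .
\end{equation}
\end{lemma}

\begin{proof}
By the chain rule, $\partial_\beta^je^{-Z}=W_je^{-Z}$. Here $W_j$ is a polynomial of degree at most $j$ in $(A,T)$, whose coefficients are polynomials in $\Lambda',\dots,\Lambda^{(j)}$. Moreover,
\[
W_k=(-Z')^k-\Lambda^{(k)}T+\widetilde W,
\]
where $\widetilde W$ has degree at most $k-1$ and involves only $\Lambda',\dots,\Lambda^{(k-1)}$. By \eqref{E-order}, the derivatives $\sD^{(j)}$ with $j<k$ are bounded near $0$. If $Y$ is recurrent of order $k$, then \eqref{E-lip} shows that they converge in norm as $\beta\searrow0$.

Apply Lemma~\ref{L2.2}(iii) in $B_{r+1}$ with $v=\beta h-\Lambda(\beta)$ and $U(y)=\E_y[\tau_r^k\exp\int_0^{\tau_r}v(Y_t)\,dt]$. This gives $\sup_{x\in S}\E_x[\zeta^ke^{-Z}]\le CJ_k$. Since $|Z'|^k\le C(\eta^k+\zeta^k)$, we obtain
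\[
\|\sD^{(k)}\|\le C\bigl(1+|\Lambda^{(k)}|+J_k\bigr).
\]

Differentiating $G(\sD(\beta))=0$ $k$ times expresses $G'(\sD)[\sD^{(k)}]$ through higher derivatives of $G$ at $\sD$, applied to $\sD',\dots,\sD^{(k-1)}$. So this quantity is bounded, and it converges if $Y$ is recurrent of order $k$. By \eqref{E-G}, it differs by $O(\beta\|\sD^{(k)}\|)$ from
\[
\pi\sD^{(k)}1=(-1)^k\,\E_\pi\bigl[(Z')^ke^{-Z}\bigr]-\Lambda^{(k)}\,\E_\pi\bigl[Te^{-Z}\bigr]+\E_\pi\bigl[\widetilde We^{-Z}\bigr].
\]
The last two expectations converge by dominated convergence, and \eqref{E-k} follows.

Let $F:=\{m\zeta\ge4\bar h\eta\}$. On $F$ we have $mT-A\ge m\zeta/4$ by \eqref{E-A}, and therefore $Z'\asymp\zeta$ and $Z\asymp\beta\zeta$. Off $F$ we have $|Z'|+\zeta\le C\eta$, so this event contributes $O(1)$ to each expectation below. Hence
\begin{gather*}
cJ_k-C\le\E_\pi\bigl[(Z')^ke^{-Z}\bigr]\le CJ_k+C,\\
\E_\pi\bigl[\zeta^ke^{-C\beta\zeta}\bigr]-C\le J_k\le\E_\pi\bigl[\zeta^ke^{-c\beta\zeta}\bigr]+C .
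\end{gather*}
The first line absorbs the term $O(\beta J_k)$ in \eqref{E-k}. The second then gives \eqref{E-two}.
\end{proof}

\begin{lemma}\label{L2.8}
Parts (c) and (d) of Theorem~\ref{T2.1} hold.
\end{lemma}

\begin{proof}
For $k=1$ the three conditions in (c) are all true. Suppose that they are equivalent for $k-1$. Each condition for $k$ implies the same condition for $k-1$, so we may assume the hypotheses of Lemma~\ref{L2.7}. By \eqref{E-two} and monotone convergence, $\Lambda^{(k)}$ is bounded if and only if $\E_\pi[\zeta^k]<\infty$. In that case the right side of \eqref{E-k} converges as $\beta\searrow0$, so $\Lambda\in C^k([0,\beta_0])$. In view of \eqref{E-order}, this proves (c).

In (d) we have $k-p-1<0$, so convergence of the integral implies that $\Lambda^{(k-1)}$ is bounded. By (c), either condition in (d) therefore implies the hypotheses of Lemma~\ref{L2.7}. For each $c>0$,
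\[
\int_0^{\beta_0}\beta^{k-p-1}t^ke^{-c\beta t}\,d\beta\asymp t^p\qquad\text{for }t\ge1 .
\]
So, by \eqref{E-two} and Tonelli's theorem, the integral in (d) is finite if and only if $\E_\pi[\zeta^p]<\infty$.
\end{proof}

\subsection{Regularly varying tails}

For compactly supported $h$, identity \eqref{E-k} also determines exact tail asymptotics. The next theorem is a counterpart for diffusions of results of Sarig \cite{Sarig}.

\begin{theorem}\label{T2.2}
Let $m>0$, and let $h$ vanish outside $B_r$. Let $k\ge2$ be an integer, $k-1<p<k$, and let $L$ be slowly varying at infinity. Then $\Prob_{\mu^*}(\tau_r>t)\sim t^{1-p}L(t)$ as $t\to\infty$ if and only if
\begin{equation}\label{E-RV}
(-1)^k\Lambda^{(k)}(\beta)\sim p(p-1)\Gamma(k-p)\,m^p\beta^{p-k}L(1/\beta)\qquad\text{as }\beta\searrow0 .
\end{equation}
\end{theorem}

\begin{proof}
For $s\le T$ we have $\tau_r\circ\theta_s\le T-s$, with equality if $s\ge\eta$. So \eqref{E-Has} and the Markov property give
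\[
\E_\pi[(\zeta-t)^+]\le\E_\pi[T]\,\Prob_{\mu^*}(\tau_r>t)\le\E_\pi[(T-t)^+].
\]
For $\delta>0$, the left side is at least $\E_\pi[(T-(1+\delta)t)^+]-\E_\pi[(\eta-\delta t)^+]$, and the last term decays exponentially in $t$. Thus the tail condition is equivalent to $\E_\pi[(T-t)^+]\sim\E_\pi[T]\,t^{1-p}L(t)$. By Karamata's theorem and the monotone density theorem \cite[Chapter~1]{BGT}, this is equivalent to
\begin{equation}\label{E-RVT}
\Prob_\pi(T>t)\sim(p-1)\,\E_\pi[T]\,t^{-p}L(t).
\end{equation}

Each of \eqref{E-RV} and \eqref{E-RVT} implies that $Y$ is recurrent of order $k-1$ but not of order $k$; for \eqref{E-RV} use Theorem~\ref{T2.1}(c). We may therefore assume this. Then $M(\lambda):=\E_\pi[T^ke^{-\lambda T}]\to\infty$ as $\lambda\searrow0$. Since $A\le\bar h\eta$ and $\beta Te^{-\Lambda(\beta)T}\le1/m$, we have
\[
\bigl|(Z')^ke^{-Z}-(\Lambda'T)^ke^{-\Lambda(\beta)T}\bigr|\le C\eta\,T^{k-1}e^{\beta\bar h\eta},
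\]
and in the same way $J_k\le M(\Lambda(\beta))+C$. Now \eqref{E-k} yields
\[
(-1)^k\Lambda^{(k)}(\beta)\sim m^kM(\Lambda(\beta))/\E_\pi[T].
\]
As $\Lambda(\beta)\sim m\beta$, it follows that \eqref{E-RV} is equivalent to
\[
M(\lambda)\sim p(p-1)\Gamma(k-p)\,\E_\pi[T]\,\lambda^{p-k}L(1/\lambda).
\]
The theorem of Bingham and Doney \cite[Theorem~8.1.6]{BGT} states that, when $\E_\pi[T^{k-1}]<\infty$, this is equivalent to \eqref{E-RVT}.
\end{proof}

\section{Subexponential recurrence and Taylor coefficients of principal eigenvalues}\label{S3}

Through Lemma~\ref{L3.5} we assume that $m>0$ and $\Lambda\in C^\infty([0,\beta_0])$. Equivalently, $Y$ is recurrent of every order. For a nonnegative sequence $\mathbf c=(c_k)$ and $n\ge2$, let
\[
\rho_n(\mathbf c):=\max_{2\le k\le n}c_k^{1/(k-1)}.
\]
For a random variable $\xi\ge0$, we write $\rho_n(\xi;K)$ when $c_k=\sup_{x\in K}\E_x[\xi^k]/k!$, and $\rho_n(\xi;\nu)$ when $c_k=\E_\nu[\xi^k]/k!$. Fix a reference pair $(r_\circ,\nu)$ and set
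\[
\Lambda_k:=\frac{\Lambda^{(k)}(0+)}{k!},\qquad\ell_n:=\rho_n\bigl((|\Lambda_k|)\bigr),\qquad t_n:=\rho_n(\tau_{r_\circ};\nu).
\]
We must show that $\ell_n\simeq mt_n$. In this section, constants never depend on $n$.

\begin{lemma}\label{L3.1}
Let $\mathbf c$ be a nonnegative sequence.
\begin{enumerate}[(i)]
\item Given $\gamma,\delta>0$, for all large $C$ we have $\sum_{k=2}^nc_ks^{k-1}\le\gamma$ whenever $n\ge2$ and $0\le s\le((1+\delta)\rho_n(\mathbf c)+C)^{-1}$.
\item If $c_k\le C_0\,y_n^{k-1}$ for all $2\le k\le n$, then $\rho_n(\mathbf c)\preceq y_n$.
\item Let $\xi,\vartheta,\chi$ be nonnegative random variables with $\xi\le\vartheta+\kappa\chi$ for a constant $\kappa>0$. Suppose that $\sup_K\E_x[e^{\delta_0\vartheta}]<\infty$ for some $\delta_0>0$, and that $\sup_K\E_x[\chi^k]\le C_0k!\,c_k$ for $k\ge2$. Then $\rho_n(\xi;K)\preceq\kappa\rho_n(\mathbf c)$.
\end{enumerate}
\end{lemma}

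\begin{proof}
In (i), the terms with $k>k_0$ add up to at most $\sum_{k>k_0}(1+\delta)^{1-k}$, which is less than $\gamma/2$ for large $k_0$. The remaining terms add up to at most $\gamma/2$ if $C$ is large.

In (ii), choose $k_0\ge2$ with $C_0^{1/(k-1)}\le1+\delta$ for $k>k_0$. Then $\rho_n(\mathbf c)\le(1+\delta)y_n+\rho_{k_0}(\mathbf c)$.

In (iii), convexity gives $\xi^k\le(1+\delta^{-1})^{k-1}\vartheta^k+(1+\delta)^{k-1}\kappa^k\chi^k$. Hence, for $2\le k\le n$,
\[
\sup_K\E_x[\xi^k]/k!\le C\bigl((1+\delta)\kappa\rho_n(\mathbf c)+C\bigr)^{k-1}.
\]
Apply (ii), and note that $\delta>0$ is arbitrary.
\end{proof}

\begin{lemma}\label{L3.2}
For every $r>0$ and every compact $K$ we have $\rho_n(\tau_r;K)\preceq t_n$. Moreover, $\rho_n(\tau_r;\partial B_{r+1})\simeq t_n$.
\end{lemma}

\begin{proof}
We use the notation in the proof of Lemma~\ref{L2.3}. Let $c_k:=\sup_x\E_x[\xi^k]/k!$. Then $\rho_n(\mathbf c)\preceq t_n$ by \eqref{E-chi} and Lemma~\ref{L3.1}(iii). Let $e_n(t):=\sum_{k=0}^nt^k/k!$, which satisfies $e_n(t+t')\le e_n(t)e_n(t')$ for $t,t'\ge0$. Given $\delta>0$, put $s_n:=((1+\delta)\rho_n(\mathbf c)+C)^{-1}$. If $C$ is large, Lemma~\ref{L3.1}(i) gives
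\[
\sup_x\E_x[e_n(s_n\xi)]-1\le(c_1+1)s_n\le\kappa_0/2 .
\]
In particular, $\E_x[e_n(s_n\xi)\Ind_F]\le1-\kappa_0/2$. By \eqref{E-dec}, the finite quantity $\Sigma_n:=\sup_x\E_x[e_n(s_n\tau_r)]-1$ satisfies
\[
\Sigma_n\le(c_1+1)s_n+(1-\kappa_0/2)\Sigma_n .
\]
Thus $\Sigma_n\le C_0s_n$, and so $\sup_x\E_x[\tau_r^k]/k!\le C_0s_n^{1-k}$ for $2\le k\le n$. The first claim follows from Lemma~\ref{L3.1}(ii), since $\delta$ is arbitrary.

For the second, let $\nu'$ be the uniform distribution on $\partial B_{r+1}$. The first claim for the reference pair $(r,\nu')$ gives
\[
t_n\le\rho_n(\tau_{r_\circ};\operatorname{supp}\nu)\preceq\rho_n(\tau_r;\nu')\le\rho_n(\tau_r;\partial B_{r+1}).\qedhere
\]
\end{proof}

We return to the cycles of Section~\ref{S2}, with $\varepsilon<m/2$. The Taylor series of $\Lambda$ may diverge, so we work in the algebra $\cA_n:=\mathbb R[z]/(z^{n+1})$. For $s\ge0$ define
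\[
\Bigl|\sum_{k=0}^nu_kz^k\Bigr|_s:=\sum_{k=0}^n|u_k|s^k .
\]
This is subadditive and submultiplicative. We write $u\gg v$ if $u-v$ has nonnegative coefficients. For $u\in\cA_n$ without constant term, let
\[
\widehat\Lambda(u):=\sum_{k=1}^n\Lambda_ku^k,\qquad V_u:=uA-\widehat\Lambda(u)T,\qquad\Theta_u(s):=\sup_{x\in S}\E_x\bigl[|e^{V_u}-1|_s\bigr].
\]
The exponential is a finite sum, because $V_u^{n+1}=0$. We also set
\[
y_n(s):=\sum_{k=2}^n|\Lambda_k|s^{k-1}.
\]

\begin{lemma}\label{L3.3}
If $u\in\cA_n$ has no constant term and $\|\sR\|\,\Theta_u(s)\le\frac12$, then
\[
\bigl|\E_\pi[e^{V_u}-1]\bigr|_s\le2\|\sR\|\,\Theta_u(s)^2 .
\]
\end{lemma}

\begin{proof}
For bounded Borel $g\colon S\to\cA_n$, let $\sD_ug(x):=\E_x[(e^{V_u}-1)g(Y_T)]$. The proof of Lemma~\ref{L2.7} shows that $\sD(\beta)$ is smooth up to $\beta=0$, and that its derivatives there are computed under the expectation. So $\sD_z$ is its Taylor polynomial of degree $n$. Since $G(\sD(\beta))=0$, we obtain
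\[
\sum_{j=0}^{n-1}\pi\sD_u(\sR\sD_u)^j1=0\qquad\text{in }\cA_n
\]
for $u=z$. The substitution $z\mapsto u$ is an algebra endomorphism of $\cA_n$ and commutes with integration, so the identity holds for every $u$ without constant term. With respect to $\sup_x|g(x)|_s$, the operator $\sD_u$ has norm at most $\Theta_u(s)$, and the signed kernel $\sR$ has norm at most $\|\sR\|$. Bounding the terms with $j\ge1$ by a geometric series proves the lemma.
\end{proof}

\begin{lemma}\label{L3.4}
We have $\ell_n\preceq mt_n$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$. Let $\xi:=(\bar h+1)\eta+(m+\delta)\zeta$, so that $|A-mT|+\delta T\le\xi$. Put
\[
c_k:=\sup_{x\in S}\E_x[\xi^k]/k!,\qquad H_n(s):=\sum_{k=2}^nc_ks^{k-1}.
\]
By Lemmas~\ref{L3.1}(iii) and \ref{L3.2}, $\rho_n(\mathbf c)\preceq(m+\delta)t_n$.

We have $V_z=z(A-mT)-(\widehat\Lambda(z)-mz)T$, and $\E_\pi[A-mT]=0$ by \eqref{E-Has}. Hence $|\E_\pi[V_z]|_s=s\,y_n(s)\,\E_\pi[T]$. Suppose that $s>0$ and $y_n(s)\le\delta$. Then $|V_z|_s\le s\xi$, and therefore
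\[
\Theta_z(s)\le s\bigl(c_1+H_n(s)\bigr),\qquad\bigl|\E_\pi[e^{V_z}-1-V_z]\bigr|_s\le sH_n(s).
\]
If also $\|\sR\|\,s(c_1+H_n(s))\le\frac12$, then Lemma~\ref{L3.3} gives
\begin{equation}\label{E-y}
y_n(s)\,\E_\pi[T]\le H_n(s)+2\|\sR\|\,s\bigl(c_1+H_n(s)\bigr)^2 .
\end{equation}

Let $s_n:=((1+\delta)\rho_n(\mathbf c)+C)^{-1}$. By Lemma~\ref{L3.1}(i), we can choose $C$ so that, for all $n$ and all $s\le s_n$, the last smallness condition holds and the right side of \eqref{E-y} is less than $\delta\,\E_\pi[T]$. Then the continuous function $y_n$, which vanishes at $0$, never takes the value $\delta$ on $[0,s_n]$. So $y_n(s_n)<1$, which implies $\ell_n\le1/s_n$. Thus $\ell_n\preceq(1+\delta)(m+\delta)t_n$ for every $\delta\in(0,1)$.
\end{proof}

For the converse we choose $u$ so that no cancellation occurs outside $B_r$.

\begin{lemma}\label{L3.5}
We have $mt_n\preceq\ell_n$.
\end{lemma}

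\begin{proof}
Fix $\delta\in(0,1)$.

\smallskip\noindent\emph{Step 1: change of parameter.}
Define $\varphi\in\cA_n$, without constant term, by
\begin{equation}\label{E-phi}
\varphi=z+\frac1{m-\varepsilon}\sum_{k=2}^n|\Lambda_k|\varphi^k .
\end{equation}
Iterating the right side from $\varphi=z$ fixes one more coefficient at each step. So the iteration reaches the solution after $n$ steps, and $\varphi\gg0$. Put $s_n:=((1+\delta)^2\ell_n+C_*)^{-1}$. By Lemma~\ref{L3.1}(i), if $C_*\ge1$ is large, then
\[
(1+\delta)\,y_n\bigl((1+\delta)s\bigr)\le\delta(m-\varepsilon)\qquad\text{for }0\le s\le s_n .
\]
From now on $s\le s_n$. The iteration preserves the bound $|\varphi|_s\le(1+\delta)s$, so the solution satisfies it.

Take $u=-\varphi$. Then $V_u=\int_0^Tv(Y_t)\,dt$, where
\[
v(x):=-\varphi\,h(x)-\widehat\Lambda(-\varphi)=\bigl(m-h(x)\bigr)\varphi-\sum_{k=2}^n(-1)^k\Lambda_k\varphi^k .
\]
Since $m\le\bar h$ and $|m-h|\le\bar h$, we have $|v(x)|_s\le3\bar hs$ for all $x$. For $|x|\ge r$, \eqref{E-phi} gives
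\begin{equation}\label{E-pos}
v(x)\gg(m-\varepsilon)z+\sum_{k=2}^n\bigl(|\Lambda_k|-(-1)^k\Lambda_k\bigr)\varphi^k\gg(m-\varepsilon)z .
\end{equation}

\smallskip\noindent\emph{Step 2: a Harnack inequality that is uniform in $n$.}
For $|x|\ge r$, write $v(x)=\sum_{j=1}^nv_j(x)z^j$ and
\[
w(x):=\E_x\Bigl[\exp\int_0^{\tau_r}v(Y_t)\,dt\Bigr]=\sum_{k=0}^nw_k(x)z^k .
\]
Then $w_0=1$, and each $w_k$ is bounded on bounded sets by Lemma~\ref{L2.3}(ii). By \eqref{E-pos},
\begin{equation}\label{E-wk}
w_k(x)\ge(m-\varepsilon)^k\,\E_x[\tau_r^k]/k! .
\end{equation}
In $\cA_n$ we have $\exp\int_0^{\tau_r}v=1+\int_0^{\tau_r}v(Y_t)\exp(\int_t^{\tau_r}v)\,dt$. With the Markov property this gives Kac's moment formula
\[
w_k(x)=\E_x\int_0^{\tau_r}g_k(Y_t)\,dt,\qquad g_k:=\sum_{j=1}^kv_jw_{k-j}\ge0,\qquad1\le k\le n .
\]
By Lemma~\ref{L2.2}(i), $w_k$ is the increasing limit of solutions of $\cL\tilde w=-g_k$ on the annuli $B_j\setminus\bar B_r$. Interior estimates \cite[Theorem~9.11]{GT} then show that
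\begin{equation}\label{E-Kac}
\cL w_k=-g_k\qquad\text{in }\Rd\setminus\bar B_r .
\end{equation}
Let $U_s:=\sum_{k=1}^nw_ks^k$ and $\bar U(s):=\max_{\partial B_{r+1}}U_s$. As $s\le1$, \eqref{E-Kac} gives
\[
0\le-\cL U_s\le|v|_s(1+U_s)\le3\bar h\,(s+U_s).
\]
Apply Lemma~\ref{L2.2}(ii) to $s+U_s$. Since $\nu_r$ charges every component of $\partial B_{r+1}$, we obtain
\begin{equation}\label{E-Har}
\bar U(s)\le C\bigl(s+\nu_r(U_s)\bigr).
\end{equation}

\smallskip\noindent\emph{Step 3: closing the estimate.}
Write $V_u=V^{\mathrm{in}}+V^{\mathrm{out}}$, the integrals of $v(Y_t)$ over $[0,\eta]$ and $[\eta,T]$. Then
\[
e^{V_u}-1=\bigl(e^{V^{\mathrm{out}}}-1\bigr)+\bigl(e^{V^{\mathrm{in}}}-1\bigr)e^{V^{\mathrm{out}}}.
\]
By \eqref{E-pos}, $e^{V^{\mathrm{out}}}-1\gg0$. So the conditional expectation of $|e^{V^{\mathrm{out}}}-1|_s$, given the path up to time $\eta$, equals $U_s(Y_\eta)$. For the same reason, $|\E_\pi[e^{V^{\mathrm{out}}}-1]|_s=\nu_r(U_s)$. For small $s$ and $x\in S$ we also have
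\[
\E_x\bigl[|e^{V^{\mathrm{in}}}-1|_s\bigr]\le\E_x\bigl[e^{3\bar hs\eta}-1\bigr]\le Cs .
\]
Consequently,
\[
\Theta_u(s)\le\bar U(s)+Cs\bigl(1+\bar U(s)\bigr),\qquad
\bigl|\E_\pi[e^{V_u}-1]\bigr|_s\ge\nu_r(U_s)-Cs\bigl(1+\bar U(s)\bigr).
\]
Combine these bounds with Lemma~\ref{L3.3} and \eqref{E-Har}. We find $\gamma,C_1>0$, independent of $n$ and $C_*$, such that
\[
s\le\min(\gamma,s_n)\ \text{ and }\ \bar U(s)\le\gamma\quad\Longrightarrow\quad\bar U(s)\le C_1\bigl(s+\bar U(s)^2\bigr).
\]
Decrease $\gamma$ so that $C_1\gamma\le\frac12$. Then increase $C_*$ so that $s_n\le\gamma$ and $2C_1s_n<\gamma$ for all $n$. On $[0,s_n]$, the bound $\bar U(s)\le\gamma$ now implies $\bar U(s)\le2C_1s<\gamma$. Since $\bar U$ is continuous and $\bar U(0)=0$, we conclude that $\bar U(s_n)\le2C_1s_n$.

By \eqref{E-wk}, it follows that
\[
\sup_{|x|=r+1}\frac{\E_x[\tau_r^k]}{k!}\le\frac{2C_1}{m-\varepsilon}\,\bigl((m-\varepsilon)s_n\bigr)^{1-k},\qquad2\le k\le n .
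\]
Lemmas~\ref{L3.1}(ii) and \ref{L3.2} give $(m-\varepsilon)t_n\preceq(1+\delta)^2\ell_n$. Neither $t_n$ nor $\ell_n$ depends on $\delta$ or $r$, and $\varepsilon\to0$ as $r\to\infty$. This proves the lemma.
\end{proof}

\begin{lemma}\label{L3.6}
Theorem~\ref{T2.1}(f) holds.
\end{lemma}

\begin{proof}
The equivalence of (i) and (ii) is Lemma~\ref{L2.1}(c), and (iv) clearly implies (iii). Note that $t_n$ is bounded if and only if $\E_\nu[e^{\delta\tau_{r_\circ}}]<\infty$ for some $\delta>0$. Likewise, $\ell_n$ is bounded if and only if the Taylor series has a positive radius of convergence.

Assume (ii), with radius $r_\circ$, and let $\nu$ be uniform on two points $\pm x$ with $|x|>r_\circ$. By Lemma~\ref{L2.3}, $Y$ is recurrent of every order, and $t_n$ is bounded. Parts (a), (c) and (e) give (iii).

Assume (iii). Then $t_n$ is bounded by (e), so $\E_\nu[e^{\delta\tau_{r_\circ}}]<\infty$ for some $\delta>0$. Put $F_n(x):=\sum_{k=0}^n\delta^k\E_x[\tau_{r_\circ}^k]/k!$. The derivation of \eqref{E-Kac}, with $v=\delta z$ and radius $r_\circ$, gives $0\le-\cL F_n\le\delta F_n$ outside $\bar B_{r_\circ}$. Since $\nu(F_n)$ is bounded, Lemma~\ref{L2.2}(ii) shows that $\sup_nF_n(x)<\infty$ for every $x$. This is (ii).

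Under (iii), Lemma~\ref{L3.2} also gives $\sup_{x\in S}\E_x[e^{\delta T}]<\infty$ for small $\delta$. So $G(\sQ(\beta,\lambda)-\sP)$ is analytic near $(0,0)$, and its $\lambda$-derivative there is $-\E_\pi[T]\ne0$. Lemma~\ref{L2.6} and the analytic implicit function theorem give (iv).
\end{proof}

Because the constant in Theorem~\ref{T2.1}(e) is sharp, we obtain a formula of Cauchy--Hadamard type for subexponential moments. We use the conventions $1/0=\infty$ and $1/\infty=0$.

\begin{corollary}\label{C3.1}
Let $m>0$ and $\Lambda\in C^\infty([0,\beta_0])$, and let $(r_\circ,\nu)$ be a reference pair. Let $(M_k)_{k\ge0}$ be positive numbers such that $(M_k/k!)^{1/(k-1)}\sim N_k$ for a nondecreasing unbounded sequence $(N_k)$. Put $\omega(t):=\sum_{k\ge0}t^k/M_k$. Then
\[
\sup\bigl\{\delta\ge0:\E_\nu[\omega(\delta\tau_{r_\circ})]<\infty\bigr\}=m\,\Bigl(\limsup_{k\to\infty}\Bigl(\frac{|\Lambda^{(k)}(0+)|}{M_k}\Bigr)^{1/k}\Bigr)^{-1}.
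\]
In particular, for every $\alpha\in(0,1)$,
\begin{equation}\label{E-Gev}
\sup\bigl\{\delta\ge0:\E_\nu[\exp(\delta\tau_{r_\circ}^\alpha)]<\infty\bigr\}=m^\alpha\Bigl(\limsup_{k\to\infty}\Bigl(\frac{|\Lambda^{(k)}(0+)|}{\Gamma(1+k/\alpha)}\Bigr)^{1/k}\Bigr)^{-\alpha}.
\end{equation}
\end{corollary}

\begin{proof}
For every nonnegative sequence $\mathbf c$,
\[
\limsup_k\Bigl(\frac{k!\,c_k}{M_k}\Bigr)^{\frac1k}=\limsup_k\Bigl(\frac{k!\,c_k}{M_k}\Bigr)^{\frac1{k-1}}=\limsup_k\frac{c_k^{1/(k-1)}}{N_k}=\limsup_n\frac{\rho_n(\mathbf c)}{N_n}.
\]
The last equality holds because $N_k$ increases to infinity. By Theorem~\ref{T2.1}(e), $\limsup\ell_n/N_n=m\limsup t_n/N_n$. The first assertion now follows from the Cauchy--Hadamard formula for the series $\sum_k\delta^k\E_\nu[\tau_{r_\circ}^k]/M_k$.

For $M_k=\Gamma(1+k/\alpha)$, Stirling's formula allows $N_k=c_\alpha k^{1/\alpha-1}$. Then $\omega$ is a Mittag-Leffler function, for which $\log\omega(t)\sim t^\alpha$ as $t\to\infty$. This gives \eqref{E-Gev}.
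\end{proof}

Thus, for a positive recurrent $Y$, the hitting time has a stretched exponential moment of exponent $\alpha$ if and only if $\Lambda$ is smooth up to $0$ and satisfies the Gevrey bound $|\Lambda^{(k)}(0+)|\le C^k(k!)^{1/\alpha}$. Such moments are typical of inward drifts that decay like $|x|^{-\kappa}$ with $0<\kappa<1$; see \cite{DFG,BM}.

\section{Transient ground state processes}\label{S4}

Suppose that $Y$ is transient and that $h\in\Bo$ has compact support. Then $\Lambda$ vanishes near $0$, and the relevant point is the critical coupling
\[
\beta_c:=\sup\{\beta\ge0:\Lambda(\beta)=0\}.
\]
We have $\beta_c>0$ by Lemma~\ref{L2.1}(b). We have $\beta_c<\infty$ because the Dirichlet eigenvalue on a large ball is convex and strictly increasing in $\beta$. Put $\Lambda_c(\beta):=\Lambda(\beta_c+\beta)$.

\begin{theorem}\label{T4.1}
Let $Y$ be transient, and let $(r_\circ,\nu)$ be a reference pair such that $h$ vanishes outside $B_{r_\circ}$. Write $\widehat\E:=\E_\nu[\,\cdot\mid\tau_{r_\circ}<\infty]$ and $m_c:=\Lambda_c'(0+)$.
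\begin{enumerate}[(a)]
\item $m_c>0$ if and only if $\widehat\E[\tau_{r_\circ}]<\infty$.
\item Theorem~\ref{T2.1}(b)--(e) and Corollary~\ref{C3.1} hold for this reference pair with $(\Lambda_c,m_c,\widehat\E)$ in place of $(\Lambda,m,\E_\nu)$, when recurrence of order $p$ is replaced by $\widehat\E[\tau_{r_\circ}^p]<\infty$.
\item If $m_c>0$, then the restriction of $\Lambda$ to $[\beta_c,\infty)$ has no analytic continuation across $\beta_c$.
\end{enumerate}
\end{theorem}

\begin{proof}
The potential $f_c:=f+\beta_ch$ satisfies (H1), and $\Lambda_c$ is the function \eqref{E-Lam} for $f_c$. Let $\Psi_c$ be a ground state for $f_c$, with ground state process $Y^c$ and expectation $\E^c$. Since $\Lambda_c>0$ on $(0,\infty)$, the process $Y^c$ is recurrent by Lemma~\ref{L2.1}(b).

The function $\Phi:=\Psi_c/\Psi^*$ satisfies $\cL\Phi=0$ outside $\bar B_{r_\circ}$, and the drift of $Y^c$ is that of $Y$ plus $2a\nabla\log\Phi$. Apply Girsanov's theorem up to the exit time from $B_j\setminus\bar B_{r_\circ}$, and let $j\to\infty$. By monotone convergence, for Borel $g\ge0$,
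\[
\E^c_x[g(\tau_{r_\circ})]=\frac1{\Phi(x)}\,\E_x\bigl[g(\tau_{r_\circ})\,\Phi(Y_{\tau_{r_\circ}})\,\Ind_{\{\tau_{r_\circ}<\infty\}}\bigr].
\]
As $\Phi$ is positive and continuous, we obtain
\begin{equation}\label{E-cond}
\E_\nu^c[g(\tau_{r_\circ})]\asymp\widehat\E[g(\tau_{r_\circ})],\qquad\text{uniformly in }g\ge0 .
\end{equation}
By Lemma~\ref{L2.3}, $Y^c$ is therefore recurrent of order $p$ if and only if $\widehat\E[\tau_{r_\circ}^p]<\infty$. By Lemma~\ref{L3.1}(ii), bounded factors in the moments do not affect the relation $\simeq$. Parts (a) and (b) follow by applying Theorem~\ref{T2.1} and Corollary~\ref{C3.1} to $f_c$.

If (c) fails, then $Y^c$ is exponentially ergodic and $\widehat\E[e^{\delta\tau_{r_\circ}}]<\infty$ for some $\delta>0$, by Lemma~\ref{L3.6}, its proof, and \eqref{E-cond}. The last condition does not involve $h$. Take $\tilde h\in\Co$ supported in $B_{r_\circ}$, with critical coupling $\tilde\beta_c>0$. By \eqref{E-cond} for $\tilde h$ and Theorem~\ref{T2.1}, the ground state process of $f+\tilde\beta_c\tilde h$ is exponentially ergodic. Lemma~\ref{L2.1}(c) then gives $\lambda^*(f)<\lambda^*(f+\tilde\beta_c\tilde h)$, contrary to the definition of $\tilde\beta_c$.
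\end{proof}

In particular, whether $\Lambda$ has a corner at $\beta_c$ does not depend on the compactly supported perturbation $h$. Neither does the number of continuous right derivatives at such a corner.

\begin{example}
Let $\Lg=\Delta$, $f=0$ and $d\ge3$. For $|x|>r$ we have $\Prob_x(t<\tau_r<\infty)\asymp t^{1-d/2}$ as $t\to\infty$ \cite{HM}. So the conditional moments are finite exactly for $p<d/2-1$. By Theorem~\ref{T4.1}, $\Lambda$ has a corner at $\beta_c$ if and only if $d\ge5$. In that case $\Lambda_c$ is of class $C^k$ up to $0$ if and only if $d\ge2k+3$. This agrees with the expansions of Klaus and Simon \cite{KS}.
\end{example}

\end{document}
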